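# Near-optimal laser frequency noise suppression for LISA by arm and cavity locking without Doppler estimation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Locking the LISA laser to both a fixed optical cavity and the interferometer arms lowers its frequency noise without new optics. The existing controller needs an accurate prior Doppler estimate, pulls the laser by up to 20 kHz, and gives no suppression at the nulls of the arm sensor. This paper presents a controller for the same hardware and noise model. It needs no Doppler estimate and keeps the Doppler pulling below 300 Hz, including at acquisition. From 1 mHz to 1 Hz, and for every arm mismatch up to 1%, its residual noise is within a factor of 3.5 of the limit for any linear controller, causal or not. At 10 mHz the noise falls from 7 to below 0.8 mHz/√Hz. The first-generation time-delay interferometry requirement is met across the whole science band, nulls included, whenever the one-way light times differ by at least 3.6 ms. No linear controller can achieve this below 1.6 ms. A second setting extends the factor of 3.5 down to 0.1 mHz, with Doppler pulling below 5 kHz. All results are derived analytically.

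## I. INTRODUCTION

The Laser Interferometer Space Antenna (LISA) will observe gravitational waves between 0.1 mHz and 1 Hz with three spacecraft 2.5 million km apart [1]. Its laser is locked to a fixed-length cavity by the Pound–Drever–Hall (PDH) method, and time-delay interferometry (TDI) removes the remaining frequency noise. The cavity requirement of 30 Hz/√Hz suffices for second-generation TDI, but is about eighteen times too large for the first generation [2].

Arm locking, introduced by Sheard et al. [3], uses the arms as a better reference. It has two difficulties. An arm is blind at multiples of 60 mHz, and any error in the Doppler shift pulls the laser frequency. Dual arm locking [4] fills the nulls with the difference of two arms, and later work refined the sensor [5] and applied optimal control [6]. For the present LISA design, Ghosh et al. [7] meet the first-generation requirement in this way, with 16 kHz of pulling after 40,000 s of Doppler averaging. Their noise diverges as the arms become equal. Wu et al. [8] address the nulls with an added frequency comb. Xiang et al. [9] recently removed the prior Doppler estimate with a linear-quadratic-Gaussian controller, quoting a bound of 100 MHz on the pulling.

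A fixed cavity tolerates only tens of kilohertz. Valliyakalayil et al. [10] showed that arm locking can still be combined with it, and their scheme has been demonstrated on a bench [11]. It reaches 7 mHz/√Hz with pulling below 20 kHz and a 25-day transient. It requires the Doppler shift and its first two derivatives to be known to 10 Hz, 60 μHz/s and 5 nHz/s², and it leaves the nulls unsuppressed.

This paper keeps the hardware and noise model of [10], and shows:

- residual noise within a constant factor of the limit set by the sensors, uniformly in frequency and arm mismatch;
- first-generation TDI performance at the nulls, down to nearly the smallest mismatch for which it is possible;
- Doppler pulling below 300 Hz with no Doppler estimate.

The design borrows several known ideas. These are internal model control [12], zero-phase filters placed inside a long delay as in repetitive control [13], repeated use of one smoothing filter [14], and the generalised Kaiser–Bessel window [15]. The new element is a two-arm estimator that applies a 90° phase shift to the arm difference and remains causal. It never divides by the mismatch.

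Section II gives the model and the noise results, and Section III the pulling results. Section IV specifies the controller and Section V proves the results. Sections VI and VII discuss them and conclude.

## II. MODEL

Numerical coefficients are in SI units, spectra are one-sided, and $s=i\omega=2\pi i f$ on the frequency axis.

### A. Sensors

As in [10], the distant spacecraft are ideal transponders and the light times are treated as constant. Let $\bar\tau=16.67$ s be the sum of the two one-way light times and $\Delta\tau$ their difference. The arms are labelled so that $0\le\Delta\tau\le83.4$ ms. Write

$$\theta=\omega\bar\tau,\qquad a=\omega\Delta\tau,\qquad z=e^{-i\theta}.$$

For laser frequency $\nu$, the beat note on the arm to spacecraft $j=2,3$ is

$$m_j=P_j\nu+d_j+n_j,\qquad P_2=1-ze^{-ia},\quad P_3=1-ze^{ia}.\tag{1}$$

Here $d_j$ is the round-trip Doppler shift. The noises $n_j$ are independent, with the spectra $N_j$ of Appendix A.

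Let $\nu_c$ be the laser frequency under the cavity lock alone. Its spectrum is

$$\Phi=30^2\left[1+(2\ \mathrm{mHz}/f)^4\right]\ \mathrm{Hz^2/Hz}.\tag{2}$$

The cavity loop, with sensor $P_{\rm pdh}$ and controller $G_2\propto s^{-3/2}$, is kept unchanged. Injecting $(P_{\rm pdh}+1/G_2)u$ at its error point detunes the laser by a commanded amount $u$, so that $\nu=\nu_c+u$. Errors in this step are treated in Section V F.

### B. TDI noise requirements

Before first-generation TDI, the amplitude spectral density $\tilde\nu$ must satisfy [2,10]

$$\tilde\nu\le1.7\sqrt{1+(2\ \mathrm{mHz}/f)^4}\ \mathrm{Hz}/\sqrt{\rm Hz}.\tag{3}$$

For the second generation, 1.7 is replaced by 282.

### C. Noise propagation

The controller knows $u$ and can subtract its effect from the beat notes:

$$w_j=m_j-P_ju=P_j\nu_c+d_j+n_j.\tag{4}$$

These signals do not depend on $u$. Setting $u=-\sum_jF_jw_j$ therefore closes no new loop, and gives

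$$\nu=\Big(1-\sum_jF_jP_j\Big)\nu_c-\sum_jF_j(d_j+n_j).\tag{5}$$

Apply the Cauchy–Schwarz inequality to $1=(1-\sum F_jP_j)+\sum F_jP_j$. Every choice of $F_j$, causal or not, obeys the Wiener bound

$$\tilde\nu\ge\nu_{\min},\qquad\frac1{\nu_{\min}^2}=\frac1\Phi+\sum_j\frac{|P_j|^2}{N_j}.\tag{6}$$

Allowing arbitrary use of the PDH signal as well adds the inverse free-running spectrum, $(f/30000)^2$, to the right side. In band this is at most $10^{-6}/\Phi$ and is ignored. Equation (6) thus limits all linear time-invariant controllers that use these sensors.

The controller of Section IV has a standard setting and a long setting. The standard one is meant unless stated otherwise.

**Result 1.** For every $0\le\Delta\tau\le83.4$ ms the controller is causal and stable, and the following hold.

(a) From 1 mHz to 1 Hz, $\tilde\nu\le3.5\,\nu_{\min}$. With the long setting this holds from 0.1 mHz to 1 Hz. At 10 mHz, $\tilde\nu<0.8$ mHz/√Hz.

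(b) From 0.1 to 50 mHz, $\tilde\nu\le0.052\sqrt\Phi$, which meets Eq. (3). From 50 mHz to 1 Hz,

$$\tilde\nu\le\left(\frac{6.1\ \mathrm{ms}}{\Delta\tau+0.08\ \mathrm{ms}}+0.001\right)\mathrm{Hz}/\sqrt{\rm Hz}.\tag{7}$$

(c) Equation (3) holds on the whole band if $\Delta\tau\ge3.6$ ms. For smaller $\Delta\tau$ it can fail only within $2\times10^{-4}f$ of a null. For $\Delta\tau\le1.6$ ms, $\nu_{\min}$ itself violates Eq. (3) at the nulls.

## III. DOPPLER PULLING AND CAVITY DETUNING

No orbit model is used. It is assumed only that

$$|\dddot d_2+\dddot d_3|\le J_+,\qquad|\dddot d_j|\le J_3,\qquad|d_j^{(4)}|\le J_4,\tag{8}$$

with $J_+=4.5\times10^{-13}$ Hz/s³, $J_3=10^{-12}$ Hz/s³ and $J_4=4\times10^{-19}$ Hz/s⁴.

The first value covers the orbit model of [10], which has Doppler accelerations of 1 and 0.25 μHz/s² at 63.4 and 31.7 nHz. The other two allow a 10 MHz oscillation with a six-month period on each arm.

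### A. Lock acquisition timeline

The controller has a window time $T$, equal to 11,500 s in the standard setting and 24,000 s in the long one. At $t=0$ the cavity and transponder locks are running and $u=0$. The input filter fills until $t=6T$. A gate $\chi(t)$ then rises linearly from 0 to 1 over a time $T$. The output filter is full at $9T$, which is 29 hours in the standard setting.

Suppression can begin earlier. A parallel copy with $T=1000$ s completes this sequence in 9000 s and satisfies Result 1(b) above 1.15 mHz. Since the $w_j$ do not depend on $u$, the two outputs can be cross-faded later without disturbing either filter.

### B. Arm locking acquisition

**Result 2.** Under Eq. (8), and for $T\ge1000$ s, the Doppler part of the detuning satisfies at every time $t$

$$|u_D(t)|\le\frac{T^4J_+}{2\bar\tau}+2\,(2.3\sqrt T+640)\,T^3\left(\frac{J_3}{\sqrt T}+J_4\sqrt t\right).\tag{9}$$

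Over ten years this is below **300 Hz** in the standard setting, where the two terms are about 236 Hz and 45 Hz. It is below 5 kHz in the long setting.

### C. Detuning due to noise

A laser that is quieter than its cavity must move relative to the cavity resonance. This contribution is present in any hybrid lock, and the 20 kHz figure of [10] does not include it.

**Result 3.** Extend Eq. (2) and the spectra of Appendix A to all frequencies. In the standard setting, the steady-state random detuning is then below 4.3 kHz rms.

Most of this comes from extrapolating Eq. (2) below the science band. For comparison, the cavity half-width is 100 kHz and the working limit adopted in [10] is ±20 kHz.

## IV. CONTROLLER DESIGN

The filters $F_j$ must invert the arm response in band, stay bounded at the nulls, and reject slow Doppler shifts. They consist of three stages.

**Stage I: Doppler rejection.** Let $W(s)$ be the transfer function of the nonnegative, unit-area window

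$$w(t)\propto(1-v^2)\,I_2\!\left(\mu\sqrt{1-v^2}\right),\qquad v=t/T-1,\quad0\le t\le2T,\tag{10}$$

where $I_2$ is the modified Bessel function. The standard setting has $\mu=5$ and the long setting has $\mu=14$. This stage forms $g_j=\chi(t)\,(1-W)^3w_j$.

**Stage II: two-arm estimator.** Put $\tau_f=16$ s, $t_0=80$ μs and $x=\omega t_0$. Define

$$\kappa(\omega)=\frac4\pi\sum_{k=1,3,5,\dots}\left(1-\frac{k\Delta\tau}{\tau_f}\right)_+\frac{\sin ka}{k},\tag{11}$$

$$\ell(\omega)=\int_{-\tau_f}^{\tau_f}\frac{t_0\,(1-\cos\omega t)}{\pi(t^2+t_0^2)}\,dt,\tag{12}$$

where $(\cdot)_+$ denotes the positive part. The filter $-i\kappa$ is a tapered 90° phase shifter, and $\ell$ is a small leak towards the cavity. Set

$$B_2=\tfrac12\left(1-i\kappa\cos a\;ze^{ia}\right),\qquad B_3=\tfrac12\left(1+i\kappa\cos a\;ze^{-ia}\right),\tag{13}$$

$$\beta=\cos a\,(1-\kappa\sin a-\ell).\tag{14}$$

Starting from zero, this stage runs the recursion

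$$\hat\nu=B_2g_2+B_3g_3+\beta z\,\hat\nu.$$

At a null, the arm difference supplies the damping $\kappa\sin a$. The cavity supplies $\ell\approx\omega t_0$, so it acts like an extra mismatch $t_0$ that never vanishes.

All these filters have real coefficients. The filters $\kappa$ and $\ell$ look ahead by at most $\tau_f$, and each factor $\cos a$ or $\sin a$ looks ahead by $\Delta\tau$. They always appear multiplied by a round-trip delay. Since $\bar\tau-\tau_f-2\Delta\tau>0.5$ s, both $B_j$ and $\beta z$ are causal.

**Stage III: output.** The command is $u=-R\,(1-W)\hat\nu$, with

$$R(s)=1-\frac{s^3(s+4b)}{(s+b)^4},\qquad b=2\pi\times50\ \mathrm{Hz}.\tag{15}$$

The $s^{-2}$ roll-off of $R$ makes the injection of Section II A proper. A constant can be subtracted from the stored history of $\hat\nu$ at any time without changing $u$, so the recursion need not accumulate an offset.

Once the gate is open, the combined response is

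$$F_j=\frac{G\,B_j}{1-\beta z},\qquad G=R\,(1-W)^4.\tag{16}$$

## V. ANALYTICAL VERIFICATION

The proofs use the noise inequalities of Appendix A and the filter inequalities of Appendix B. "Low" means $f\le50$ mHz, and "high" means $50\ \mathrm{mHz}\le f\le1$ Hz.

### A. The denominator

Let $y=|1-z|^2$ and $\Lambda=|1-\beta z|^2$. Then

$$\Lambda=(1-\beta)^2+\beta y=(\beta-\cos\theta)^2+\sin^2\theta.\tag{17}$$

By (B1) and (B2), $0\le\kappa\sin a\le1$ and $0<\ell<1$ for $\omega>0$. If the bracket in Eq. (14) is nonnegative, then $|\beta|\le1-\ell$. Otherwise $|\beta|\le|\cos a\sin a|\le1/2$. Together with (B3), this gives

$$\sqrt\Lambda\ge1-|\beta|\ge\min(\ell,\tfrac12),\qquad1-|\beta|\ge\frac{0.89x}{1+2x}\quad(f\ge50\ \mathrm{mHz}).\tag{18}$$

Next define

$$Q=\tfrac12\left(|P_2|^2+|P_3|^2\right)=2(1-\cos a)+y\cos a\le a^2+y\cos a.$$

Let $r$ be the ratio of arm noise to cavity noise defined in Appendix A.

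*Low range.* Here $\theta\le5.24$, so $\sqrt y\ge0.19\,\theta$. Also $a\le0.0263$, so $\beta\ge0.973$. By (A5), $a^2+r^2\le2.6\times10^{-5}\theta^2$. Hence

$$\sqrt\Lambda\ge0.18\,\theta,\qquad Q+r^2\le1.03\,\Lambda.\tag{19}$$

*High range.* Here $a\le0.5241$, so $\sin a\le0.5005$ and $\cos a\le2.01\,\beta$. Taylor's theorem gives

$$1-\cos a+\sin a\cos a\ge a+a^2\left(\tfrac12-\tfrac23a-\tfrac1{24}a^2\right)\ge a.$$

With (B3) and $\ell<0.11$,

$$1-\beta\ge0.89\,(1-\cos a+\sin a\cos a)+\ell\ge0.89\,(a+x).\tag{20}$$

Since $r\le1.251x$ by (A4), it follows that $a^2+r^2\le1.98\,(1-\beta)^2$. Comparing with Eq. (17) term by term,

$$Q+r^2\le2.01\,\Lambda.\tag{21}$$

### B. Stability

The function $Z(s)=\beta z$ is the transform of a finite kernel supported at delays above 0.5 s. On the imaginary axis $|Z|\le1$, so the maximum principle gives $|Z|\le e^{-\mathrm{Re}\,s/2}$ in the right half-plane.

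On the axis, Eq. (18) keeps $|Z|$ bounded away from 1 outside any neighbourhood of the origin. The derivative $Z'$ is bounded, so the same holds near the axis. At the origin, $1-Z=s\bar\tau+O(s^2)$, and this simple zero is cancelled by $1-W$.

Each $F_j$ is therefore bounded and analytic in the right half-plane. By Eq. (4) the only other loop is the unchanged cavity lock, so the system is stable.

### C. Residual noise

Direct multiplication gives

$$B_2P_2+B_3P_3=1-\beta z-\ell z\cos a,\tag{22}$$

$$U\equiv2\sum_j|B_j|^2=1+\kappa^2\cos^2a+\kappa\sin2a\cos\theta\le\frac{3+\sqrt5}2<2.62.\tag{23}$$

The noise part of Eq. (5) becomes

$$\nu=(1-G)\nu_c+G\,\frac{\ell z\cos a\;\nu_c-\sum_jB_jn_j}{1-\beta z}.$$

Let $N_+$ and $N_-$ be the larger and smaller of $N_2,N_3$. Then

$$\tilde\nu\le|1-G|\sqrt\Phi+|G|\sqrt M,\qquad M=\frac{\ell^2\Phi+UN_+/2}{\Lambda}.\tag{24}$$

**Proof of Result 1(a).** Equation (6) gives $\nu_{\min}^2\ge N_-/[2(Q+r^2)]$. By (A2), (A3) and $\ell\le x$,

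$$\frac M{\nu_{\min}^2}\le\left(\frac{2\ell^2\Phi}{N_-}+U\frac{N_+}{N_-}\right)\frac{Q+r^2}\Lambda\le(1.45+2.62\times1.45)\,\frac{Q+r^2}\Lambda.\tag{25}$$

By Eqs. (19) and (21), $\sqrt M\le2.33\,\nu_{\min}$ in the low range and $\sqrt M\le3.25\,\nu_{\min}$ in the high range.

It remains to bound the first term of Eq. (24). By (B5), $|G|\le1.0001$ from 1 mHz to 1 Hz. Let $X$ and $C$ be the spacecraft-motion and clock amplitudes of Appendix A.

- In the high range, $Q\le4$ and $N_-\ge4X^2$ give $\nu_{\min}\ge6.26\times10^{-3}f$. By (B5) the first term is at most $0.16\,\nu_{\min}$. The total is below $3.42\,\nu_{\min}$.
- In the low range, $\nu_{\min}^2\ge(C^2+2X^2)/(1.001\,\theta^2)$, so $\nu_{\min}\ge6.8\times10^{-7}f^{-3/2}$. Above 1 mHz, $\sqrt\Phi\le124$, and (B5) bounds the first term by $0.22\,\nu_{\min}$. The total is below $2.6\,\nu_{\min}$.
- From 0.1 to 1 mHz, $C^2\ge3.0\times10^{-9}\theta^2\Phi$ and $2X^2\ge3.8\times10^{-9}\theta^2\Phi$. Thus $\nu_{\min}\ge8.2\times10^{-5}\sqrt\Phi$. The long setting has $|1-G|\le8.4\times10^{-5}$ there, so its total is below $3.4\,\nu_{\min}$.

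At 10 mHz, (B1) and (B2) give $|\kappa|\le0.32$, $U\le1.11$ and $\ell^2\Phi\le2.4\times10^{-9}$. Also $N_+/2\le5.63\times10^{-7}$ and $\Lambda\ge0.998$. Equation (24) then gives $\tilde\nu<0.8$ mHz/√Hz. The limit $\nu_{\min}$ at this frequency is 0.75 mHz/√Hz.

**Proof of Result 1(b).** In the low range, Eq. (19) and (A5) give

$$\frac M\Phi\le\frac{x^2+2.62r^2}{(0.18\,\theta)^2}\le8.1\times10^{-6}.$$

With $|1-G|\le0.0485$ from (B4), Eq. (24) yields $\tilde\nu\le0.052\sqrt\Phi$.

In the high range, (A4) gives $M\le(5.42\times10^{-3}\omega)^2/\Lambda$. Equation (20) gives $\sqrt\Lambda\ge0.89\,\omega(\Delta\tau+t_0)$, and (B5) gives $|1-G|\sqrt\Phi<0.001$. This proves Eq. (7).

**Proof of Result 1(c).** The first claim follows from part (b).

If $\Delta\tau<3.6$ ms, then $\beta\ge0.976$ in the high range. At a distance of at least $2\times10^{-4}f$ from every null, $\sqrt y\ge0.0209f$. Using $\Lambda\ge\beta y$ in the bound on $M$ gives $\tilde\nu<1.66$ Hz/√Hz.

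Finally, let $\Delta\tau\le1.6$ ms and $\theta=2\pi n$ with $n\ge1$. Then $Q\le a^2$ and $N_j\ge7.99X^2$. Hence $\nu_{\min}^{-2}\le1/900+2a^2/(7.99X^2)<0.324$, so $\nu_{\min}>1.75$ Hz/√Hz. ∎

### D. Doppler pulling

The filter $(1-W)/s$ has the kernel $\int_t^{2T}w(t')\,dt'$ on $[0,2T]$. This kernel lies between 0 and 1 and has area $T$. Each factor $1-W$ therefore acts as one derivative followed by a positive average of weight $T$.

For the Doppler parts of the gated signals, it follows that

$$|g_2+g_3|\le T^3J_+,\qquad\|\dot g_j\|_{L^2[0,t]}\le T^3\left(J_3/\sqrt T+J_4\sqrt t\right).\tag{26}$$

Split the response of Stages II and III as

$$\frac{R(1-W)B_j}{1-\beta z}=\frac{1-W}{2s\bar\tau}+s\,\Xi_j,$$

$$\Xi_j=\frac{1-W}{s}V_j,\qquad V_j=\frac{RB_j}{1-\beta z}-\frac1{2s\bar\tau}.$$

The poles of $V_j$ at the origin cancel, so $\Xi_j$ has a causal, square-integrable kernel. The first term contributes at most $T^4J_+/(2\bar\tau)$ to the detuning. By Cauchy–Schwarz, the second contributes at most $\sum_j\|\Xi_j\|_2\|\dot g_j\|_2$.

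In the low range, Appendix B gives $|2RB_j-1|\le0.31\,\theta$ and $1-\beta\le0.002\,\theta^2$. Also $|1-z-i\theta|\le\theta^2/2$. With Eq. (19),

$$|V_j|\le\frac{(0.31+0.5+0.002)\,\theta^2}{2\theta\times0.18\,\theta}<2.3.$$

Above 50 mHz, $|V_j|\le0.1+1.62/\sqrt\Lambda$ and $|1-W|\le1.012$. Equations (17) and (18) give $\sqrt\Lambda\ge\max(\gamma,|\sin\theta|)$ with $\gamma=2.2\times10^{-5}$. The integral of $1/\Lambda$ over any $\theta$-interval of length $\pi$ is then at most $2\pi/\gamma$. Therefore

$$2\int_{0.05}^\infty\frac{df}{\omega^2\Lambda}\le\frac{2\bar\tau}\gamma\sum_{n\ge0}\frac1{(5.23+n\pi)^2}<390^2.$$

Since $\|(1-W)/s\|_2\le\sqrt T$, Parseval's identity and the triangle inequality give $\|\Xi_j\|_2\le2.3\sqrt T+640$. With Eq. (26), this proves Result 2. ∎

### E. Random detuning

By Eqs. (22) and (23), the spectrum of $u$ is at most

$$|G|^2\,\Phi\left[\left(1+\ell/\sqrt\Lambda\right)^2+2.62\,r^2/\Lambda\right].$$

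*Above 50 mHz,* Eq. (18) and (A4) bound the bracket by $9.7(1+2x)^2$. Elementary integration gives $\int|R|^2df<221$ and $\int|R|^2x^2df<0.574$. This range therefore contributes less than $2.35\times10^6$ Hz² to the variance.

*Below 50 mHz,* the bracket is at most 1.0001. The white part of $\Phi$ contributes less than $1.2\times10^4$ Hz². Put $\zeta=\omega T$. The $f^{-4}$ part contributes at most $5.44\times10^6\,I$ Hz², where

$$I=\int_0^\infty\varphi(\zeta)\,d\zeta,\qquad\varphi=|1-W|^8/\zeta^4.$$

The even function $\varphi$ is the Fourier transform of a function supported in $[-8,8]$, and $\varphi(0)=0$. Since $2\pi/0.75>8$, Poisson summation gives exactly

$$I=0.75\sum_{n\ge1}\varphi(0.75n).$$

The closed form of $W$ in Appendix B gives the first six terms.

| $\zeta$ | 0.75 | 1.5 | 2.25 | 3 | 3.75 | 4.5 |
|---|---|---|---|---|---|---|
| $\lvert W\rvert$ | 0.9701 | 0.8848 | 0.7567 | 0.6037 | 0.4455 | 0.2997 |
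| $\varphi$, rounded up | 0.234 | 1.492 | 1.582 | 0.531 | 0.071 | 0.006 |

For $\zeta\ge5$, $|W|\le0.217$, so the remaining terms sum to less than 0.02. Thus $I<2.96$. The total variance is below $1.848\times10^7$ Hz², which proves Result 3. ∎

### F. Model errors

Suppose the true detuning is $(1+\delta)u$, where $\delta(s)$ is a stable transfer function. Suppose also that the true arm responses are $P_j+\delta P_j$. Solving the loop multiplies the last sum in Eq. (5) by $1+\delta$, and divides the whole right side by $1+E$, where

$$E=\delta\sum_jF_jP_j+(1+\delta)\sum_jF_j\,\delta P_j.$$

Equations (18), (19) and (22) bound $|\sum F_jP_j|$ by 16.1 everywhere and by 2.1 in band. Since $|R|(1+2x)\le2$, they also give $\omega\sum|F_j|\le6\times10^4\ \mathrm{s^{-1}}$.

Take $|\delta|\le5\%$ and round-trip timing errors up to 1 μs, so that $|\delta P_j|\le10^{-6}\omega$. Then $|E|<0.88$ at all frequencies, and the system is stable by the small-gain theorem. In band $|E|<0.18$, so the noise rises by less than 30%. The planned ranging accuracy of 1 m corresponds to about 7 ns.

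## VI. DISCUSSIONS

| | Ref. [10] | Standard setting |
|---|---|---|
| Prior Doppler estimate | required | none |
| Largest Doppler pulling | 20 kHz | < 300 Hz |
| Noise at 10 mHz | 7 mHz/√Hz | < 0.8 mHz/√Hz |
| Noise at the nulls, $\Delta\tau=83$ ms | unsuppressed | < 0.075 Hz/√Hz |

1. **Little further gain is available from these sensors.** No linear controller can improve on the standard setting by more than a factor of 3.5 above 1 mHz. None can improve on the long setting by more than that factor anywhere in the band. For equal arms, Eq. (7) allows up to 77 Hz/√Hz in narrow intervals around the nulls. This exceeds the cavity noise but meets the second-generation requirement.

2. **The long setting costs detuning.** Evaluating the sum of Section V E for it gives about 15 kHz rms. If the cavity is really as noisy as Eq. (2) below the band, that setting would exceed the ±20 kHz working limit at times. No optimality is claimed for the detuning of either setting.

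3. **Two earlier figures are smaller.** The Doppler pulling in [10] falls to 27 Hz after 25 days, which is below the bound of Result 2. Both are small compared with the random detuning. The 9200 s acquisition of [9] is matched here only above 1.15 mHz, and the full band takes 29 hours.

4. **The results hold within the model of [10].** That model freezes the light times. The memory of the recursion near the first null is about $\bar\tau/(1-\beta)$. At $\Delta\tau=3.6$ ms this is $1.4\times10^4$ s, during which the mismatch drifts by at most about 0.5 ms. Very near $\Delta\tau=0$ the memory exceeds the crossing time, so the spectrum at the nulls then needs a time-dependent analysis.

5. **Some practical points remain open.** Correlation between $n_2$ and $n_3$, such as that from a shared clock, at most doubles their contribution to the spectrum, but it also changes $\nu_{\min}$. Result 3 does not bound the start-up transient of the random detuning. A manoeuvre that violates Eq. (8) requires the acquisition sequence to be repeated. Discretisation has not been studied, and no simulation or experiment is reported.

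## VII. CONCLUSIONS

Subtracting the commanded cavity offset from the arm signals turns the hybrid lock into a filtering problem. A finite window then rejects the Doppler shifts without a prior estimate. The round-trip delay leaves room for a phase shifter that fills the nulls at nearly the lowest possible noise cost.

The resulting controller keeps the fixed cavity, reduces the largest Doppler pulling more than sixtyfold, and operates within a factor of 3.5 of the sensor limit above 1 mHz. Natural next steps are a treatment of time-varying delays and a test on a bench such as that of [11].

## APPENDIX A: NOISE SOURCES

The shot, clock and spacecraft-motion amplitudes of [10], in Hz/√Hz, are

$$Y=6.9\times10^{-6}\omega,\qquad C=\frac{7.2\times10^{-5}}{\sqrt f},\qquad X=\frac{1.5}{1064}\,\omega\sqrt{1+\left(\frac{0.008}f\right)^4}.$$

Each arm has two shot terms and two clock terms. Its two spacecraft-motion terms have couplings of modulus $|1+ze^{\mp ia}|$ and 2. For independent sources,

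$$N_{2,3}=2Y^2+2C^2+X^2\left[6+2\cos(\theta\pm a)\right].\tag{A1}$$

Define $\bar n^2=Y^2+C^2+4X^2$ and $r^2=\bar n^2/\Phi$, so that $N_+\le2\bar n^2$.

The logarithmic derivative of $3+\cos\phi$ has modulus at most $1/\sqrt8$. Hence

$$N_+/N_-\le e^{a/\sqrt2}\le1.45\qquad(f\le1\ \mathrm{Hz}).\tag{A2}$$

Directly from the spectra,

$$N_-\ge2C^2+4X^2,\qquad x^2\Phi\le2.9X^2.\tag{A3}$$

The ratio $\bar n/\omega$ decreases with frequency. Evaluating it at 50 mHz gives

$$\bar n\le3.001\times10^{-3}\omega,\qquad r\le1.251x\qquad(f\ge50\ \mathrm{mHz}).\tag{A4}$$

Finally, at all frequencies $(Y^2+4X^2)/\Phi\le8.2\times10^{-9}\theta^2$. Also

$$\frac{C^2}{\Phi\,\theta^2}\le\frac{5.3\times10^{-16}f}{f^4+0.002^4}\le6.7\times10^{-8}.$$

Adding these gives

$$r^2\le10^{-7}\theta^2.\tag{A5}$$

## APPENDIX B: FILTER INEQUALITIES

Define

$$\eta(q)=\frac2\pi\int_q^\infty\frac{1-\cos v}{v^2}\,dv=1-\frac2\pi\left[\mathrm{Si}(q)-\frac{1-\cos q}q\right].$$

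This function decreases and satisfies $\eta(q)\le4/(\pi q)$. Since $\mathrm{Si}(5)=1.5499$, $\eta(5)<0.105$. Above 50 mHz, $\omega\tau_f>5$.

**Phase shifter.** For $\Delta\tau=0$, $\kappa=0$. Otherwise $\kappa$ is the convolution of $\mathrm{sgn}\sin(\omega\Delta\tau)$ with the unit-area Fejér kernel $(1-\cos\omega\tau_f)/(\pi\tau_f\omega^2)$. Hence $|\kappa|\le1$, and in the high range

$$\kappa\ge1-\eta(\omega\tau_f)-\eta\big((\pi/\Delta\tau-\omega)\tau_f\big)\ge1-0.105-0.003.$$

Using $|\sin ka|\le ka$ in Eq. (11), together with the midpoint inequality for the convex taper, gives $|\kappa|\le\omega\tau_f/\pi$.

The partial sums of $\sum_{k\ \rm odd}(\sin ka)/k$ equal $\int_0^a\sin(2nv)/(2\sin v)\,dv$. They are nonnegative on $[0,\pi/2]$, because the lobes of the integrand alternate in sign and shrink. By symmetry they have the sign of $\sin a$ everywhere. Summation by parts writes $\kappa$ as a nonnegative combination of these partial sums. Thus

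$$|\kappa|\le\min(1,\omega\tau_f/\pi),\qquad0\le\kappa\sin a\le1.\tag{B1}$$

**Leak.** Taken over the whole line, the integral in Eq. (12) equals $1-e^{-x}$. Using also $1-\cos\omega t\le\omega^2t^2/2$,

$$0<\ell\le\min\left(1-e^{-x},\;x\,\omega\tau_f/\pi\right)\qquad(\omega>0).\tag{B2}$$

The omitted tails are at most $x\,\eta(\omega\tau_f)$. Above 50 mHz this is at most $\min(0.105x,\,6.4\times10^{-6})$. Use the first bound up to 1 Hz and the second beyond. With the bound on $\kappa$ above, this gives

$$\begin{aligned}&\ell\ge0.89x/(1+x)&&(f\ge50\ \mathrm{mHz}),\\&\ell\ge0.89x,\quad\kappa\sin a\ge0.89\sin a&&(\text{high range}).\end{aligned}\tag{B3}$$

**Window.** The transform of Eq. (10) is [15]

$$W=e^{-i\zeta}\,\frac{\Upsilon\big(\sqrt{\zeta^2-\mu^2}\big)}{\Upsilon(i\mu)},\qquad\Upsilon(q)=15\,\frac{(3-q^2)\sin q-3q\cos q}{q^5},$$

with $\Upsilon(5i)=4.6298$ and $\Upsilon(14i)>2632$.

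For real $q$, $|\Upsilon|\le1$ and $|\Upsilon|\le15\sqrt{q^4+3q^2+9}/q^5$. The latter envelope is below 0.046 for $q\ge6.98$. The function $\Upsilon$ decreases up to the first zero of the spherical Bessel function $j_3$, at $q=6.988$, and $\Upsilon(5.2)<0.055$. Hence $|\Upsilon|\le0.055$ for $q\ge5.2$.

In both settings, $f\ge0.1$ mHz implies $q\ge5.2$. There $|W|\le0.0119$ in the standard setting and $|W|\le2.09\times10^{-5}$ in the long one. Above 1 mHz, the envelope gives $|W|\le3.3/\zeta^3$ in both.

**Roll-off.** With $\xi=f/(50\ \mathrm{Hz})$,

$$|R|^2=\frac{1+4\xi^2+36\xi^4}{(1+\xi^2)^4}\le1.62^2,\qquad\xi|R|\le6,\qquad|1-R|\le4\xi^3.$$

Combining these with $|1-G|\le|1-R|+|R|\,[(1+|W|)^4-1]$ gives

$$|1-G|\le0.0485\qquad(0.1\text{ to }50\ \mathrm{mHz}),\tag{B4}$$

$$|1-G|\le3.2\times10^{-5}f^3+3.6\times10^{-14}f^{-3}\qquad(1\ \mathrm{mHz}\text{ to }1\ \mathrm{Hz}).\tag{B5}$$

For the long setting they also give $|1-G|\le8.4\times10^{-5}$ from 0.1 to 1 mHz.
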